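# Freezing coefficients in high order paracontrolled calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high order paracontrolled calculus of Bailleul and Bernicot rests on an expansion formula for nonlinear functions and on continuity estimates for a long list of correctors and commutators. We derive the whole list, with any number of iterations, from one fact. Seen from a point $x$, the paraproduct ${\sf P}_a$ differs from multiplication by the number $a(x)$ by an operator that gains the regularity of $a$. The proof works directly with space-time paraproducts on a closed manifold. It needs two lemmas about integrals over scales and no algebraic structure. We also show by examples that some of the exponent ranges in the original statements must be reduced.

**Contents.** 1. Paracontrolled calculus seen from a point. 2. Regularity at a point. 3. The expansion formula. 4. The continuity estimates. 5. The range of the exponents. A. The approximation operators.

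## 1 – Paracontrolled calculus seen from a point

Since Lyons' work on rough paths [Ly], equations driven by an irregular noise have been solved in two stages. Probability supplies finitely many products that analysis cannot define, and a deterministic argument does the rest. For singular partial differential equations, the deterministic stage can be carried out with Hairer's regularity structures [Ha] or with the paracontrolled calculus of Gubinelli, Imkeller and Perkowski [GIP]. This note concerns the estimates behind the second approach.

### 1.1 Overview

Bailleul and Bernicot [BB] took paracontrolled calculus beyond first order. They single out as their main contribution an expansion formula together with a set of continuity estimates. These are Theorems 1 and 2 below. They then illustrate the calculus on the generalised parabolic Anderson and KPZ equations; we do not revisit these applications.

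The expansion formula already has a short proof, and the work lies in the continuity estimates. In [BB] they are treated operator by operator, several of them only in a flat model case. Hoshino [Ho1, Ho2] gave a systematic proof for lower iterated correctors on $\mathbb R^d$. The proof in [Ho1] builds a model on a Hopf algebra of words, then uses the reconstruction theorem and the results of [BH]. Bailleul and Moench [BM] describe general iterated paraproducts on $\mathbb R^d$ by a universal regularity structure; see also the general ansatz of Bruned and Moench [BrM]. Van Hoose [VH] treats iterated commutators in a multiplier framework.

Our proof uses no model, coproduct, reconstruction theorem or Fourier support argument. A further iteration never requires a further estimate.

### 1.2 The mechanics of the proof

Write $\sf P$ for the paraproduct, $\widetilde{\sf P}$ for the modified paraproduct and $\Pi$ for the resonant operator. The operators of [BB] are generated by two operations on a chosen argument of a multilinear map $T$:
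$$
\text{E-step: } T^+(a,b)=T(\widetilde{\sf P}_ab)-a\,T(b),\qquad 
\text{F-step: } T^+(a,b)=T(\widetilde{\sf P}_ab)-{\sf P}_aT(b).
$$
For any number $c$, linearity turns these two expressions into
$$
T\big((\widetilde{\sf P}_a-c)b\big)-(a-c)\,T(b),\qquad 
T\big((\widetilde{\sf P}_a-c)b\big)-({\sf P}_a-c)\,T(b).\tag{1.1}
$$
We use this in three steps.

1. **Localise.** Fix a point $x$ and measure regularity at $x$.
2. **Freeze.** Take $c=a(x)$. Each term of (1.1) then has, separately, the required regularity at $x$.
3. **Move the point.** The quantity $T^+(a,b)$ does not depend on $x$, so it has this regularity everywhere.

The ingredients have a history. Subtracting a constant inside a commutator is classical, see [CRW]. It appears in [GIP], and in [BB] through the centering operator and the proof of the estimate on ${\sf R}^\circ$. Our local spaces are Bony's two-microlocal spaces [Bo], and Lemma 4 adapts Jaffard's argument for pointwise regularity [Ja]. What we add is that in these spaces a frozen paraproduct can itself be frozen, so that (1.1) becomes an induction.

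### 1.3 Setting and results

The setting is that of [BBF, BB]. Let $M$ be a closed Riemannian manifold and $L=-\sum V_\ell^2$ an elliptic sum of squares of smooth vector fields. Let $\mathcal M=\mathbb R\times M$, with time variable $\tau$, and let $\rho$ be the parabolic distance, truncated at $1$. Set $\rho_x=\rho(x,\cdot)$ and $B(x,r)=\{\rho_x<r\}$. Scales $r,s\in(0,1]$ are lengths.

Fix an integer $m$ that is large compared with all the exponents in use. Write $\mathcal O_r$ for any operator whose kernel satisfies
$$
\sup_y\int\big(1+\rho(y,z)/r\big)^m\,|\mathcal O_r|(y,dz)\lesssim1 .
$$
The symbols $\mathcal P_r,\mathcal P_r^\bullet$ denote standard approximation operators built from the heat semigroup. Those with cancellation of high order are also written $\mathcal Q_r,\mathcal Q_r^\bullet$. A symbol may stand for different families at different places. By their construction in [BBF], the operators ${\sf P}_fg$, $\widetilde{\sf P}_fg$ and $\Pi(f,g)$ are finite linear combinations of, respectively,
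$$
\int_0^1\mathcal Q_s^\bullet(\mathcal P_sf\,\mathcal Q_sg)\frac{ds}s,\qquad
\int_0^1\widetilde{\mathcal Q}_s^\bullet(\mathcal P_sf\,\mathcal Q_sg)\frac{ds}s,\qquad
\int_0^1\mathcal P_s^\bullet(\mathcal Q_sf\,\mathcal Q_sg)\frac{ds}s.\tag{1.2}
$$
The proofs use only the following properties, which are recalled in Appendix A.

- **(H1)** $\mathcal P_r$ and $\mathcal P_r^\bullet$ are $\mathcal O_r$. They remain so when composed on the left with one or two of the operators $rV_\ell$, $r^2\partial_\tau$. Moreover $\mathcal Q_r\mathbf 1=0$.
- **(H2)** For $s\le r$, the operators $\mathcal Q_s\mathcal P_r^\bullet$, $\mathcal P_r\mathcal Q_s^\bullet$, $\mathcal Q_s\widetilde{\mathcal Q}_r^\bullet$ and $\mathcal P_r\widetilde{\mathcal Q}_s^\bullet$ are $(s/r)^m\mathcal O_r$.
- **(H3)** $K=\mathrm{Id}-{\sf P}_{\mathbf 1}$ and $\widetilde K=\mathrm{Id}-\widetilde{\sf P}_{\mathbf 1}$ are smoothing operators.

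The norm of the Hölder space $\mathcal C^\gamma$ is $\sup r^{-\gamma}\|\mathcal Q_rf\|_\infty$, taken over all scales and families. In this norm, and in (2.2) below, every $\mathcal P_1$ is allowed in the role of $\mathcal Q_1$.

**Theorem 1.** *Let $k\ge1$, $0<\alpha<1$, $f\in C_b^{k+1}$ and $u\in\mathcal C^\alpha$. Then*
$$
f(u)^\sharp:=f(u)-\sum_{n=1}^k\frac1{n!}\sum_{j=0}^{n-1}(-1)^j\binom nj{\sf P}_{u^jf^{(n)}(u)}\,u^{n-j}
$$
*belongs to $\mathcal C^{(k+1)\alpha}$. If $f\in C_b^{k+2}$, then*
$$
\|f(u)^\sharp-f(v)^\sharp\|_{\mathcal C^{(k+1)\alpha}}\lesssim(1+\|u\|_{\mathcal C^\alpha}+\|v\|_{\mathcal C^\alpha})^{k+1}\|u-v\|_{\mathcal C^\alpha}.
$$

To state the second theorem, write the first order spatial Taylor polynomial of $G$ at $x$ as $G(x)+\nabla G(x)\cdot X_x$. As in [BB], the components of $\nabla$ are smooth vector fields. Those of $X_x(y)$ are smooth functions of the space variables of $(x,y)$ that vanish on the diagonal. Set
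$$
\begin{aligned}
{\sf C}(f,g,h)&=\Pi(\widetilde{\sf P}_fg,h)-f\,\Pi(g,h),&\qquad \Pi_{(1)}(g,h)(y)&=\Pi(\widetilde{\sf P}_{X_y}g,h)(y),\\
{\sf C}_{(1)}(f,g,h)&={\sf C}(f,g,h)-\nabla f\cdot\Pi_{(1)}(g,h),& {\sf R}(f,g,h)&={\sf P}_f\widetilde{\sf P}_gh-{\sf P}_{fg}h .
\end{aligned}
$$
One may replace $\widetilde{\sf P}$ by $\sf P$ throughout these definitions, or in any E-step or F-step, with no change in the proofs. We write ${\sf R}^\circ$ for this variant of $\sf R$.

An **E-iterate** of an operator $T_0$ results from finitely many E-steps, possibly none, on any arguments and in any order. An **F-iterate** is defined likewise. Each step replaces a letter by a pair of letters, so the arguments of $T_0$ become nested pairs. The left member of any of these pairs is a **low block**. For instance, ${\sf C}((a_1,a_2),g,h)$ is the E-iterate of $\Pi$ whose first argument has become $((a_1,a_2),g)$. Its low blocks are $a_1$ and $(a_1,a_2)$.

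Give each letter a real Hölder exponent, counting $L^\infty$ as exponent $0$. For a low block $w$, or an argument $w$ of $T_0$, let $|w|$ be the sum of the exponents of its letters. Let $\delta$ be the sum of all the exponents, plus the shift indicated below when there is one.

**Theorem 2.** *Assume that*

**(L)** *in each low block, the positive exponents add up to less than $1$.*

*Then the following operators are continuous from the product of the Hölder spaces of their letters to $\mathcal C^\delta$.*

**(E)** *Provided $0<\delta<1$ and*

**(N)** *$\delta<|w|$ for every low block $w$,*

*all E-iterates of*

- *$\Pi(g,h)$;*
- *$\Pi_{(1)}(g,h)$, with shift $+1$, and $\nabla f$, with shift $-1$;*
- *${\sf C}_{(1)}(f,g,h)$, if $1+\delta<|f|<2$;*
- *on the circle, $\Pi(\partial g,\partial h)$ and ${\sf P}_{\partial g}\partial h$, with shift $-2$, the latter if $|g|<1$.*

**(F)** *All F-iterates of*

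- *$\Pi(g,h)$, if the exponents of the two letters lying in no low block, together with the negative exponents of the other letters, have a positive sum;*
- *${\sf P}_fh$, where $f$ is in $L^\infty$ or has a negative exponent;*
- *${\sf R}(f,g,h)$, ${\sf R}^\circ(f,g,h)$, ${\sf R}^\circ(g,f,h)$ and ${\sf R}^\circ(g',g,h)$, where $f\in L^\infty$, the letters of $g,g'$ have positive exponents, and $|g|,|g'|<1$.*

*In (F), no step is performed on $f$.*

**(M)** *The following mixed operators.*

- *$Z(f):={\sf R}^\circ(f,{\sf P}_{a_1}a_2,h)-{\sf R}^\circ(fa_1,a_2,h)$ for $f\in L^\infty$, and $Z(f)-{\sf P}_fZ(\mathbf 1)$ for $0<|f|<1$. Here $|a_1|,|a_2|>0$ and $|a_1|+|a_2|<1$.*
- *$T(\widetilde{\sf P}_ab)-{\sf P}_aT(b)$, where $0<|a|<1$ and $T$ satisfies the assumptions of (E) with both exponents $|b|$ and $|a|+|b|$ for the displayed argument.*

In (E) the defining formula makes sense for smooth arguments, and we construct a continuous extension. The operators of [BB, Section 3] are located as follows.

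| Operator in [BB] | Place in Theorem 2 |
|---|---|
| Corrector $\sf C$, with its lower and upper iterates | (E), from $\Pi$ |
| Refined corrector, and corrector of $\Pi_{(1)}$ | (E), from ${\sf C}_{(1)}$ and $\Pi_{(1)}$ |
| ${\sf C}^<_\partial$, ${\sf C}^=_\partial$ and their iterates | (E), last item |
| Commutator $\sf D$ and its iterates | (F), from $\Pi$ |
| Swap operator $\sf S$ and its iterates | (F), from ${\sf P}_fh$ |
| Merging operators and their iterates | (F), last item, and (M), first item |
| ${\sf C}((a_1,a_2),(b_1,b_2),h)$ | (M), second item |

For $\sf C$, our assumptions are the classical ones: $|f|<1$ and $|g|+|h|<0<\delta$. Several other statements are printed in [BB] without (L), (N) or one of the side conditions above, and **they are false in that generality**. Section 5 gives counterexamples. It shows in particular that (L), which is also assumed in [Ho1], is sharp for the four-linear lower iterates, endpoint included. We do not examine every case of equality in the other conditions.

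Section 2 contains the two lemmas and the freezing estimate. Theorems 1 and 2 are proved in Sections 3 and 4, which do not depend on Section 5.

## 2 – Regularity at a point

Fix $x\in\mathcal M$. All implicit constants are independent of $x$ and proportional to the norms of the data. For $\beta\le\gamma$, set
$$
w_r^{\beta,\gamma}=r^\beta(r+\rho_x)^{\gamma-\beta}.
$$
Multiplying two such weights adds their exponents, and $w_r^{\beta,\gamma}\simeq r^\gamma$ on $B(x,r)$. For $0\le\kappa\le m$, the triangle inequality gives
$$
|F|\le(s+\rho_x)^\kappa\quad\Longrightarrow\quad|\mathcal O_rF|\lesssim(r+s+\rho_x)^\kappa.\tag{2.1}
$$

**Definition.** A distribution $f$ has **degree** $\gamma$ at $x$, with **floor** $\beta$, if
$$
|\mathcal Q_rf|\lesssim w_r^{\beta,\gamma}\qquad(0<r\le1).\tag{2.2}
$$

Such an $f$ lies in $\mathcal C^\beta$. A floor can always be lowered, so it can be taken nonzero. An element of $\mathcal C^\gamma$ has degree and floor $\gamma$ at every point. Conversely, evaluating (2.2) at $x$ shows that
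$$
\textit{if }f\textit{ has degree }\gamma\textit{ at every }x\textit{, uniformly, then }f\in\mathcal C^\gamma.\tag{2.3}
$$

**Lemma 3.** *Let $|F_s|\le w_s^{\beta,\gamma}$. Then $\int_0^1\mathcal Q_s^\bullet F_s\frac{ds}s$ and $\int_0^1\widetilde{\mathcal Q}_s^\bullet F_s\frac{ds}s$ have degree $\gamma$ and floor $\beta$. So does $\int_0^1\mathcal P_s^\bullet F_s\frac{ds}s$ if $\beta>0$.*

**Proof –** Apply $\mathcal Q_r$ to the integrand and use (H2) and (2.1). For $s\ge r$, the result is bounded by a multiple of
$$
(r/s)^mw_s^{\beta,\gamma}\le(r/s)^{m-\gamma}w_r^{\beta,\gamma}.
$$
For $s\le r$, the bound is $(s/r)^{m+\beta}w_r^{\beta,\gamma}$ in the first two cases. In the third it is $(s/r)^\beta w_r^{\beta,\gamma}$, by (H1). Integrate against $ds/s$. ▷

**Lemma 4.** *Let $|F_s|\le w_s^{\beta,\gamma}$, with $\beta\ne0$, $\gamma<2$ and $\gamma\ne0,1$. Set $F^r=\int_r^1\mathcal P_s^\bullet F_s\frac{ds}s$. There is a function $\phi=c+p\cdot X_x$, with $|c|+|p|\lesssim1$, such that*
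$$
|F^r-\phi|\lesssim w_r^{\beta\wedge0,\gamma}\ \text{ on }\mathcal M,\qquad|\nabla F^r-p|\lesssim r^{\gamma-1}\ \text{ on }B(x,r).\tag{2.4}
$$
*One has $p=0$ if $\gamma<1$, and $\phi=0$ if $\gamma<0$.*

**Proof –** Put $G_s=\mathcal P_s^\bullet F_s$, and $G_s=0$ for $s>1$. By (H1), $|G_s|\lesssim w_s^{\beta,\gamma}$, each space derivative costs $s^{-1}$, and each time derivative costs $s^{-2}$. Let $jG_s$ consist of the terms of order $k<\gamma$ in the Taylor polynomial of $G_s$ at $x$. Their coefficients are $O(s^{\gamma-k})$, so $\phi:=\int_0^1jG_s\frac{ds}s$ converges. With $R=r+\rho(x,y)$,
$$
(F^r-\phi)(y)=\int_R^\infty(G_s-jG_s)(y)\frac{ds}s-\int_0^RjG_s(y)\frac{ds}s+\int_r^RG_s(y)\frac{ds}s .
$$
Let $n$ be the least nonnegative integer above $\gamma$. The three integrands are bounded by multiples of
$$
s^\gamma(R/s)^n,\qquad\sum_{0\le k<\gamma}s^{\gamma-k}R^k,\qquad s^\beta R^{\gamma-\beta}.
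$$
The first two integrals are thus $O(R^\gamma)$. The third is $O(R^\gamma)$ if $\beta>0$, and $O(r^\beta R^{\gamma-\beta})$ if $\beta<0$. This proves the first bound. The same argument applied to $\nabla G_s$, with $\gamma-1$ in place of $\gamma$ and $R\simeq r$, proves the second. ▷

A superscript $r$ on $\sf P$ or $\Pi$ means that the integrals (1.2) are restricted to $[r,1]$. For a distribution $a$, set
$$
a^r={\sf P}^r_{\mathbf 1}a+Ka .
$$
Suppose $a$ has degree $\alpha<2$, with $\alpha\neq0,1$, and floor $\beta\ne0$. Apply Lemma 4 to the first term and Taylor's formula to the second. This shows that $a^r$ satisfies (2.4) with $\gamma=\alpha$. We denote the corresponding function $\phi$ by $a_x$. It is a number when $\alpha<1$. If $0<\beta\le\alpha<1$, letting $r\to0$ gives
$$
a_x=a(x),\qquad|a-a_x|\lesssim\rho_x^\alpha.\tag{2.5}
$$

**Proposition 5 (Freezing).** *Let $a$ be as above. The following statements hold for $\sf P$ and for $\widetilde{\sf P}$.*

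1. *The operator ${\sf P}_{a-a_x}$ adds $\alpha$ to the degree and $\beta\wedge0$ to the floor. If $\alpha<1$, so does ${\sf P}_a-a_x$.*
2. *If $|f|\lesssim\rho_x^\kappa$ with $\kappa\ge0$, then ${\sf P}_f$ adds $\kappa$ to the degree and preserves the floor.*

**Proof –** We have $a-a^r=({\sf P}_{\mathbf 1}-{\sf P}_{\mathbf 1}^r)a$, so (H2) gives
$$
|\mathcal P_r(a-a^r)|\lesssim\int_0^r(s/r)^{m+\beta}\frac{ds}s\;w_r^{\beta,\alpha}.
$$
Together with (2.4) and (2.1), this yields
$$
|\mathcal P_r(a-a_x)|\lesssim w_r^{\beta\wedge0,\alpha}.\tag{2.6}
$$
In the second case, $|\mathcal P_rf|\lesssim w_r^{0,\kappa}$ by (2.1). Multiply the weights in (1.2) and apply Lemma 3. Finally, ${\sf P}_a-a_x={\sf P}_{a-a_x}-a_xK$, and $K$ is smoothing. ▷

## 3 – The expansion formula

This argument is the one of [GIP] and [BB], written at arbitrary order.

**Proof of Theorem 1 –** Taylor's formula reads
$$
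f(v)-\sum_{n=0}^k\frac{f^{(n)}(w)}{n!}(v-w)^n=(v-w)^{k+1}\Theta(v,w),
$$
where $\Theta$ is bounded, and Lipschitz if $f\in C_b^{k+2}$. Take $v=u(y)$ and $w=u(z)$, expand the powers, and integrate against $\mathcal Q_s(\cdot,dy)\mathcal P_s(\cdot,dz)$. The terms independent of $y$ disappear, because $\mathcal Q_s\mathbf 1=0$. Hence $f(u)^\sharp-Kf(u)$ is a linear combination of integrals $\int_0^1\mathcal Q_s^\bullet\varepsilon_s\frac{ds}s$, with
$$
\varepsilon_s=\iint\big(u(y)-u(z)\big)^{k+1}\,\Theta\big(u(y),u(z)\big)\,\mathcal Q_s(\cdot,dy)\,\mathcal P_s(\cdot,dz).
$$
By (2.5), the integrand is $O(\rho(y,z)^{(k+1)\alpha})$. So $|\varepsilon_s|\lesssim s^{(k+1)\alpha}$, and Lemma 3 applies with $\beta=\gamma=(k+1)\alpha$. The difference of the integrands for two functions $u,v$ obeys the same bound, with the factor $(1+\|u\|_{\mathcal C^\alpha}+\|v\|_{\mathcal C^\alpha})^{k+1}\|u-v\|_{\mathcal C^\alpha}$. The term $Kf(u)$ is handled by (H3). ▷

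## 4 – The continuity estimates

Until Section 4.4, assume that no nonempty family of the Hölder exponents has an integer sum, the $L^\infty$ arguments being left aside. This keeps all degrees away from the values excluded in Lemma 4.

Undo the last step of an iterate by (1.1), with $c=a_x$. This leaves two iterates with one step fewer.

- In the first, $a$ and $b$ are **merged** into the single argument $(\widetilde{\sf P}_a-a_x)b$. It has degree $|a|+|b|$ by Proposition 5.
- In the second, $a$ is **deleted** from the arguments.

Condition (L) survives both operations, so we may continue until we reach $T_0$. The inductions below run over the iterates met in this process, and use only the degrees and floors of their arguments at $x$.

### 4.1 Correctors

Say that a family of functions $(F^r)$ is **$\delta$-flat** at $x$ if there is a number $c=O(1)$, independent of $r$, such that
$$
|F^r-c|\lesssim r^\delta\quad\text{on }B(x,r).
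$$
For $\delta<0$, this just means $|F^r|\lesssim r^\delta$ on that ball.

Suppose that $0<\delta<1$ and that $(F^r)$ is $\delta$-flat at every point, uniformly. Then $F^r$ converges uniformly to a bounded function $F$, and the constant at $x$ is $F(x)$. For $\rho(x,y)<r\le1$,
$$
|F(x)-F(y)|\le|F(x)-F^r(y)|+|F^r(y)-F(y)|\lesssim r^\delta .
$$
Hence $F\in\mathcal C^\delta$, by (H1).

**Proof of (E) –** We truncate the operators. For $T_0$, replace the outer $\Pi$ or $\sf P$ by $\Pi^r$ or ${\sf P}^r$, and the pointwise factors $f,\nabla f$ by $f^r,\nabla f^r$. For an E-step, set
$$
(T^+)^r(a,b):=T^r(\widetilde{\sf P}_ab)-a^r\,T^r(b)=T^r\big((\widetilde{\sf P}_a-a_x)b\big)-(a^r-a_x)\,T^r(b).\tag{4.1}
$$
On smooth arguments, these truncations converge to the original operators. It therefore suffices to prove that *each truncated iterate is flat at $x$, with exponent the sum of the degrees of its arguments plus the shift.*

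**The induction step.** Two low blocks are nested or disjoint. So, at every stage, the deleted letters form a disjoint union of low blocks of the original iterate. By (N), each of these has size larger than the original $\delta>0$. It follows that the degree of an argument of $T_0$ never exceeds its original size, and that the total exponent is negative once something has been deleted.

Let $\delta'$ be the current total exponent. The first term on the right of (4.1) is $\delta'$-flat by induction. In the second, $T^r(b)$ is flat with the negative exponent $\delta'-|a|$, so it is $O(r^{\delta'-|a|})$ on $B(x,r)$. By (2.4), $a^r-a_x=O(r^{|a|})$ on that ball. Their product is $O(r^{\delta'})$, as required.

**The operators $T_0$.** Let $f,g,h$ have degrees $\alpha,\mu,\nu$, and write again $\delta<1$ for the total exponent. For $\Pi^r(g,h)$ and $\nabla f^r$, flatness is given by (2.4).

On the circle, $\partial$ lowers degree and floor by $1$. Indeed $s\partial\mathcal Q_s^\bullet$ is again a family $\mathcal Q_s^\bullet$, so Lemma 3 applies to $\partial{\sf P}_{\mathbf 1}g$. This settles $\Pi(\partial g,\partial h)$. If $\mu<1$, then $(\partial g)_x=0$, and (2.6) and Lemma 4 settle ${\sf P}_{\partial g}\partial h$.

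For the two refined operators, set $\Lambda^r(\psi)=\Pi^r(\widetilde{\sf P}_\psi g,h)$. Proposition 5 and Lemma 4 show that, for $\kappa\in\{0,1\}$ with $\kappa+\mu+\nu<1$,
$$
|\psi|\le\rho_x^\kappa\quad\Longrightarrow\quad\Lambda^r(\psi)\text{ is }(\kappa+\mu+\nu)\text{-flat, uniformly in }\psi.\tag{4.2}
$$
Let $y\in B(x,r)$.

For $\Pi_{(1)}$ we have $\mu+\nu=\delta-1<0$, and
$$
\Pi_{(1)}^r(g,h)(y)=\Lambda^r(X_x)(y)+\Lambda^r(X_y-X_x)(y).
$$
Since $|X_x|\lesssim\rho_x$ and $|X_y-X_x|\lesssim r$, the first term is $\delta$-flat and the second is $O(r^\delta)$.

For ${\sf C}_{(1)}$ we have $\alpha<2$ and $\mu+\nu<-1$. With $f_x=c+p\cdot X_x$,
$$
{\sf C}_{(1)}^r(f,g,h)(y)=\Lambda^r(f-f_x)(y)+\Lambda^r(\psi)(y)-f^r(y)\,\Pi^r(\widetilde Kg,h)(y),
$$
where
$$
\psi=\big(f_x-f^r\big)(y)+\big(p-\nabla f^r(y)\big)\cdot X_y+p\cdot\big(X_x-X_x(y)-X_y\big).
$$
We take the three terms in turn.

- The first is $\delta$-flat by Proposition 5 and Lemma 4.
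- The last bracket in $\psi$ vanishes at $y$ and has Lipschitz norm $O(r)$. With (2.4), this gives $|\psi|\lesssim r^\alpha+r^{\alpha-1}\rho_x$. Split $\psi$ into two functions accordingly. By (4.2), the second term is $O(r^\delta)$.
- Pick $\theta\in(\delta\vee0,1)$. As $\widetilde Kg$ is smooth, $\Pi^r(\widetilde Kg,h)$ is $\theta$-flat, while $f^r$ is $(\alpha\wedge\theta)$-flat. Their product is $(\alpha\wedge\theta)$-flat, and $\alpha\wedge\theta>\delta$. ▷

### 4.2 Commutators, swap and merging operators

**Proof of (F) –** By (2.3), it suffices to show that *the degree of each iterate at $x$ is the sum of the degrees of its arguments.* The induction step is
$$
T^+(a,b)=T\big((\widetilde{\sf P}_a-a_x)b\big)-({\sf P}_a-a_x)\,T(b),
$$
in which both terms have the right degree by Proposition 5. It remains to treat the operators $T_0$.

For $\Pi$, the two letters lying in no low block are never deleted. By Proposition 5, the floor of a merged argument is at least the exponent of its last letter plus the negative exponents of its other letters. The floors of the two arguments of $\Pi$ therefore have a positive sum, and Lemma 3 applies.

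For ${\sf P}_fh$, use Proposition 5, with $\kappa=0$ if $f\in L^\infty$ and with $f_x=0$ if $f$ has a negative exponent.

For the merging operators, $g$ and $g'$ have positive floors, so they satisfy (2.5). Suppose more generally that $|f|\lesssim\rho_x^\kappa$ for some $\kappa\ge0$. We have
$$
\begin{aligned}
{\sf R}(f,g,h)&={\sf P}_f(\widetilde{\sf P}_g-g_x)h-{\sf P}_{f(g-g_x)}h,\\
{\sf R}^\circ(g,f,h)&=({\sf P}_g-g_x){\sf P}_fh-{\sf P}_{f(g-g_x)}h,
\end{aligned}\tag{4.3}
$$
and the first identity holds for ${\sf R}^\circ$ without the tilde. By Proposition 5, every term has degree $\kappa+|g|+|h|$. The case $\kappa=0$ covers the first three operators. The case $\kappa=|g'|$ covers the fourth, since
$$
{\sf R}^\circ(g',g,h)={\sf R}^\circ(g'-g'_x,g,h)-g'_x\,K{\sf P}_gh .\qquad\triangleright
$$

### 4.3 Mixed operators

**Proof of (M) –** With $c=a_1(x)$,
$$
Z(f)={\sf R}^\circ\big(f,({\sf P}_{a_1}-c)a_2,h\big)-{\sf R}^\circ\big(f(a_1-c),a_2,h\big).
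$$
If $|f|\lesssim\rho_x^\kappa$, both terms have degree $\kappa+|a_1|+|a_2|+|h|$, by (4.3). The claim on $Z(f)$ is the case $\kappa=0$. The next claim follows from
$$
Z(f)-{\sf P}_fZ(\mathbf 1)=Z(f-f_x)-({\sf P}_f-f_x)Z(\mathbf 1).
$$

For the second item, let $U^r=T^r(\widetilde{\sf P}_ab)$ and $W^r=T^r(b)$. By Section 4.1, they have limits $U$ and $W$, with $|W^r-W|\lesssim r^{\delta-|a|}$. Also, $U^r-a(x)W^r=T^r((\widetilde{\sf P}_a-a(x))b)$ is $\delta$-flat at $x$, with some constant $c_x$. Evaluate at $y$ the flatness bounds for the two base points $x$ and $y$, with $r\simeq\rho(x,y)$. Subtracting them gives
$$
|U(y)-a(x)W(y)-c_x|\lesssim\rho(x,y)^\delta .
$$
By (H1) and (2.1), $U-a(x)W$ has degree $\delta$ at $x$. So does $({\sf P}_a-a(x))W$. Their difference is $U-{\sf P}_aW$, and (2.3) concludes. ▷

### 4.4 Exceptional exponents

The assumptions of Theorem 2 are open conditions on the Hölder exponents $\alpha_i$. Choose small $\epsilon_i>0$ so that all the tuples $(\alpha_i\pm\epsilon_i)$ satisfy them and have no integer partial sum. Given $r$, split each argument as $a_i=a_i^r+(a_i-a_i^r)$. By Lemma 3,
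$$
\|a_i^r\|_{\mathcal C^{\alpha_i+\epsilon_i}}\lesssim r^{-\epsilon_i},\qquad\|a_i-a_i^r\|_{\mathcal C^{\alpha_i-\epsilon_i}}\lesssim r^{\epsilon_i}.
$$
Expand the operator by multilinearity and apply $\mathcal Q_r$. By the cases already proved, every term is $O(r^\delta)$. This completes the proof of Theorem 2. ▷

## 5 – The range of the exponents

Take $L=-\partial^2$ on the circle, and let $e_n$ be the time-independent exponential of frequency $n$. A standard operator multiplies $e_n$ by a polynomial times a Gaussian in $rn$. Up to errors $O(e^{-cn^2})$, formula (1.2) therefore gives
$$
{\sf P}_{e_k}e_n=p(k,n)\,e_{k+n},\qquad\Pi(e_k,e_n)=\pi(k,n)\,e_{k+n},
$$
where $p$ and $\pi$ are smooth and homogeneous of degree $0$ on $\mathbb R^2\setminus\{0\}$. For $|k|\le|n|/2$, the symbol of $\widetilde{\sf P}$ is $n^2(k+n)^{-2}p(k,n)$, with the same accuracy.

We have $p(0,n)=1$, and $\pi$ vanishes on both axes. Since $\mathcal Q_s^\bullet\mathbf 1=0$, both ${\sf P}_{e_{-n}}e_n$ and $\widetilde{\sf P}_{e_{-n}}e_n$ vanish exactly. The paraproduct decomposition of $e_{-n}e_n=1$ then gives $\pi(-1,1)=1$.

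**Proposition 6.** *Let $T(a)$ be one of*
$$
{\sf C}(a,g,h),\qquad{\sf D}(a,g,h)=\Pi(\widetilde{\sf P}_ag,h)-{\sf P}_a\Pi(g,h),\qquad{\sf S}(g,a,h)={\sf P}_g\widetilde{\sf P}_ah-{\sf P}_a{\sf P}_gh .
$$
*Its lower iterate $T^+(a_1,a_2)$, by an E-step for $\sf C$ and an F-step otherwise, is not bounded into $\mathcal C^\delta$ if $|a_1|+|a_2|\ge1$. The operator $T$ and its second lower iterate are not bounded if the exponents in the argument $a$ add up to more than $1$.*

**Proof –** Take $g=e_{\lambda N}$ and $h=e_N$, with $\lambda\ne-1$ a negative rational and $\lambda N$ an integer. For fixed $k$, up to exponentially small errors,
$$
T(e_k)=\sigma(k/N)\,e_{k+(1+\lambda)N},
$$
where $\sigma$ is smooth near $0$ and $\sigma(0)=0$. We can choose $\lambda$ so that $\sigma'(0)\ne0$, as follows. Put $\varphi=\pi(\cdot,1)$.

- For $\sf C$, one has $\sigma'(0)=\varphi'(\lambda)+\kappa\varphi(\lambda)/\lambda$ for a constant $\kappa$. If this vanished for all $\lambda<0$, then $\varphi(\lambda)=|\lambda|^{-\kappa}$. But $\varphi$ tends to $0$ both at $0$ and at $-\infty$.
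- For $\sf D$, one subtracts $\partial_1p(0,1+\lambda)\varphi(\lambda)$ from this expression. By homogeneity, the new term is either identically zero or unbounded near $\lambda=-1$.
- For $\sf S$, one has $\sigma'(0)\to-2$ as $\lambda\to0$.

Write $\alpha_i=|a_i|$ and take
$$
a_1=\sum_{j=1}^J2^{-j\alpha_1}e_{-2^j},\qquad a_2=\sum_{j=1}^J2^{-j\alpha_2}e_{2^j}.
$$
Their norms are bounded uniformly in $J$, and $\widetilde{\sf P}_{a_1}a_2$ has mean zero. The Fourier coefficient of $T^+(a_1,a_2)$ at frequency $(1+\lambda)N$ is therefore
$$
-\sigma'(0)\,N^{-1}\sum_{j=1}^J2^{j(1-\alpha_1-\alpha_2)}+O_J(N^{-2}).
$$
Boundedness would make it $O(N^{-\alpha_1-\alpha_2})$, uniformly in $J$. Letting $N\to\infty$ and then $J\to\infty$ gives a contradiction.

For the last assertion, test $T$ on $e_1$ and the second iterate on $(e_1,e_{-1},e_1)$. Both outputs have size comparable to $N^{-1}$, at a frequency comparable to $N$. ▷

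The same lacunary sums rule out the endpoint $|g|=1$ for the corrector of ${\sf P}_{\partial g}\partial h$.

**Remarks –**

**1.** Suppose a letter $a$ is a low block of an E-iterate, and the other letters are smooth. The terms in which $a$ lies under a paraproduct are smooth. The remaining terms add up to $-a$ times the iterate with $a$ deleted. So $\delta\le|a|$ is necessary unless that iterate vanishes identically, which explains (N). Likewise, the term $\nabla f\cdot\Pi_{(1)}(g,h)$ forces $1+\delta\le|f|$ for ${\sf C}_{(1)}$.

**2.** The value of $\sigma'(0)$ for $\sf C$ changes when $\widetilde{\sf P}$ is replaced by $\sf P$. This is why we build $\Pi_{(1)}$ from the same paraproduct as the corrector that it refines.

**3.** The positivity conditions in (F) and (M) cannot be omitted.

- The upper iterate ${\sf D}(e_1,(e_{-1},e_{-N}),e_N)$ tends to $1$. The product of the norms tends to $0$ if the last two exponents have a negative sum.
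- The function $W={\sf C}((e_{-N},e_N),e_{-N},e_N)$ is a constant that tends to $1$, so $(a-{\sf P}_a)W\to a$. When these four exponents have a negative sum, a further E-step and a further F-step cannot both be bounded. By Theorem 2, the E-step is the right one.

**4.** Theorem 2 also gives a substitute for the five-linear corrector in the range $2/5<\alpha<1/2$ used in [BB], where (L) fails because $3\alpha>1$. Let $a_1,a_2,a_3,g\in\mathcal C^\alpha$ and $h\in\mathcal C^{\alpha-2}$. Let $v$ be the E-iterate of $\nabla$ with pattern $((a_1,a_2),a_3)$. Part (E), applied to $\nabla$ and to ${\sf C}_{(1)}$, shows that $v\in\mathcal C^{3\alpha-1}$ and that
$$
{\sf C}\big(((a_1,a_2),a_3),g,h\big)-v\cdot\Pi_{(1)}(g,h)
$$
extends continuously with values in $\mathcal C^{5\alpha-2}$. The function $v$ is a counterpart of the generalised derivatives of [Ho3, BM].

## A – The approximation operators

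We recall the construction of [BBF, Sections 3 and 4] and the reasons for (H1)–(H3). Its analytic input is the Gaussian upper bound, with respect to a doubling measure and for bounded $t$, on the kernels of $t^{(|I|+|J|)/2}V_Ie^{-tL}V_J$. Here $V_I$ and $V_J$ are products of the fields $V_\ell$. This bound is part of the standing setting of [BB].

A standard family of order $|J|+2j+2i$ has the form
$$
\mathcal P_r=(r^{|J|}V_J)(r^2L)^jq(r^2L)e^{-r^2L}\otimes(r^2\partial_\tau)^i\chi_{r^2}^\star .
$$
Here $q$ is a polynomial, and $\chi_t^\star$ is convolution in time with $t^{-1}\chi(\cdot/t)$, for a smooth $\chi$ supported in $[1/2,2]$. These data range over a fixed bounded set. In $\mathcal P_r^\bullet$, the factor $V_J$ is placed on the right. The letter $\mathcal Q$ denotes a family of order at least $m+3$. As in [BB], the integer parameter in the definition of the paraproducts is taken large, so that (1.2) holds with such families.

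Property (H1) follows directly from the Gaussian bound. Now compose $\mathcal P_r$ of order $k$ with $\mathcal P_s^\bullet$ of order $k'$. The two semigroups merge, as do the two time convolutions, and every derivative acts at the scale $R=r\vee s$. Hence
$$
\mathcal P_r\mathcal P_s^\bullet=(r/R)^k(s/R)^{k'}\mathcal O_R .\tag{A.1}
$$
This proves the first half of (H2). With (H3), it also shows that the norm of $\mathcal C^\gamma$ is equivalent to the one in [BB], which allows all orders above $|\gamma|$.

The modified paraproduct is $\widetilde{\sf P}_f=\mathscr L^{-1}{\sf P}_f\mathscr L$, with $\mathscr L=\partial_\tau+L$. Thus $\widetilde{\mathcal Q}_s^\bullet=s^{-2}\mathscr L^{-1}\mathcal Q_s^\bullet$, and the factor $s^2\mathscr L$ is absorbed in the inner $\mathcal Q_s$. We use the whole time line so that constants produce no boundary terms. Given a time horizon $T$, we take
$$
\mathscr L^{-1}F(\tau)=\int_0^\infty\eta(u)\,e^{-uL}F(\tau-u)\,du,
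$$
with $\eta$ smooth, compactly supported and equal to $1$ on $[0,T]$. Up to time $T$, this is the usual resolution operator on data that vanish for negative times.

Split this integral smoothly into a piece $u\lesssim R^2$ and dyadic pieces $u\simeq R'^2$, with $R\le R'\lesssim1$. As in (A.1), the piece at scale $R'$ contributes
$$
(r/R')^k(s/R')^{k'-2}\,\mathcal O_{R'}
$$
to $\mathcal P_r\widetilde{\mathcal Q}_s^\bullet$. Since $\mathcal O_{R'}=(R'/R)^m\mathcal O_R$ and $k'-2>m$, these contributions add up to $(r/R)^k(s/R)^{k'-2}\mathcal O_R$. This proves the second half of (H2).

Finally, the normalisation of $\sf P$ in [BBF] makes $K$ the square of a standard operator at scale $1$, so $K$ is smoothing. The operator $\mathscr L^{-1}\mathscr L-\mathrm{Id}$ has the smooth kernel $\eta'(u)e^{-uL}$. Hence $\widetilde K=\mathrm{Id}-\mathscr L^{-1}(\mathrm{Id}-K)\mathscr L$ is smoothing as well, which is (H3).

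## References

[BB] I. Bailleul, F. Bernicot, *High order paracontrolled calculus*, Forum Math. Sigma 7 (2019), e44; arXiv:1609.06966.

[BBF] I. Bailleul, F. Bernicot, D. Frey, *Space-time paraproducts for paracontrolled calculus, 3d-PAM and multiplicative Burgers equations*, Ann. Sci. Éc. Norm. Supér. 51 (2018); arXiv:1506.08773.

[BH] I. Bailleul, M. Hoshino, *Paracontrolled calculus and regularity structures*, arXiv:1812.07919.

[BM] I. Bailleul, N. Moench, *Local expansion properties of paracontrolled systems*, arXiv:2412.12670.

[Bo] J.-M. Bony, *Second microlocalization and propagation of singularities for semi-linear hyperbolic equations*, in Hyperbolic Equations and Related Topics, Academic Press, 1986.

[BrM] Y. Bruned, N. Moench, *A general paracontrolled ansatz for singular SPDEs*, arXiv:2608.09700.

[CRW] R. Coifman, R. Rochberg, G. Weiss, *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. 103 (1976).

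[GIP] M. Gubinelli, P. Imkeller, N. Perkowski, *Paracontrolled distributions and singular PDEs*, Forum Math. Pi 3 (2015), e6.

[Ha] M. Hairer, *A theory of regularity structures*, Invent. Math. 198 (2014).

[Ho1] M. Hoshino, *Commutator estimates from a viewpoint of regularity structures*, arXiv:1903.00623.

[Ho2] M. Hoshino, *Iterated paraproducts and iterated commutator estimates in Besov spaces*, arXiv:2001.07414.

[Ho3] M. Hoshino, *A note on the Taylor estimates of iterated paraproducts*, arXiv:2409.10817.

[Ja] S. Jaffard, *Pointwise smoothness, two-microlocalization and wavelet coefficients*, Publ. Mat. 35 (1991), 155–168.

[Ly] T. Lyons, *Differential equations driven by rough signals*, Rev. Mat. Iberoam. 14 (1998).

[VH] T. Van Hoose, *Higher-order paracontrolled calculus for geometric rough paths*, arXiv:2610.17307.
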